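# Stability of monotone Markov chains: the exact class of state spaces and a local criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamihigashi and Stachurski proved that a monotone Markov kernel with a positive ordered Dobrushin coefficient is globally stable, under a compactness assumption on the state space. We show that their theorem holds on a partially ordered Polish space if and only if $\mathbb Q\cap[0,1]$ is not an order retract of the space. The same condition characterizes completeness of their metric. On all such spaces we then replace their uniform mixing hypothesis by a local condition that is necessary and sufficient for global stability. No continuity, tightness or moment assumption is needed.

## 1. Setting and known results

Throughout, $S$ is a nonempty Polish space with a closed partial order $\preceq$, and $\mathcal P$ is its set of Borel probability measures. "Increasing" means order-preserving. Let $\mathcal I$ be the set of increasing Borel functions $S\to[0,1]$. Strassen's theorem, in the form given in [KS19, Lemma 3.1 and Theorem 3.1], says that

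$$
g(\mu,\nu):=\sup_{f\in\mathcal I}(\mu f-\nu f)=\min_{X\sim\mu,\;Y\sim\nu}\Pr(X\not\preceq Y).\tag{1}
$$

The *ordered affinity* is $\alpha=1-g$. The *total ordered variation metric* of [KS19] is $\gamma(\mu,\nu)=g(\mu,\nu)+g(\nu,\mu)$. We mostly use the equivalent Kolmogorov (or Bhattacharya) metric

$$
\kappa(\mu,\nu)=\sup_{f\in\mathcal I}|\mu f-\nu f|,\qquad \kappa\le\gamma\le2\kappa .
$$

A Markov kernel $P$ is *monotone* if $P\mathcal I\subset\mathcal I$. It is then nonexpansive for $g$, $\gamma$ and $\kappa$. Write

$$
P^t_x=P^t(x,\cdot),\qquad A_n=\frac1n\sum_{t=0}^{n-1}P^t,\qquad \sigma(P)=\inf_{x,y\in S}\alpha(P_x,P_y).
$$

The kernel is *merging* if $\kappa(\mu P^t,\nu P^t)\to0$ for all $\mu,\nu\in\mathcal P$. It is *globally stable* if it is merging and has a stationary distribution.

For compact $K\subset S$, the sets $i(K)$ and $d(K)$ of points above, respectively below, some point of $K$ are closed. Put $[K]=i(K)\cap d(K)$. Since $[K]$ is the difference of the increasing sets $i(K)$ and $i(K)\setminus d(K)$,

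$$
|\mu([K])-\nu([K])|\le2\kappa(\mu,\nu).\tag{2}
$$

**The theorem to be improved** [KS19, Theorem 4.1 and Corollary 5.1]. *Assume*

> **(KS)** $[K]$ *is compact for every compact* $K$.

*Then $\gamma$ is complete. Moreover, every monotone $P$ with $\sigma(P^m)>0$ for some $m\geq1$ has a unique stationary distribution $\pi$, and*

$$
\gamma(\mu P^t,\pi)\le(1-\sigma(P^m))^{\lfloor t/m\rfloor}\gamma(\mu,\pi).\tag{3}
$$

Completeness for $\mathbb R^n$ is due to Chakraborty and Rao [CR]. The strongest later results I know are the following.

* Foss and Scheutzow [FS] give sufficient conditions for merging, existence and uniqueness. They introduce a condition **(BMC)**, weaker than (KS): increasing sequences that are bounded above converge. In [FS, §3] they obtain merging from splitting on a recurrent set, given either joint recurrence of two coupled copies or a moment bound on return times.
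* Kamihigashi and Stachurski [KS24] give explicit merging rates under geometric drift, when $\alpha(P_x,P_y)$ is bounded below on a sublevel set of the drift function.
* Kamihigashi and Stachurski [KS26] prove that global stability is equivalent to merging together with one tight trajectory. They assume that the compact subsets of $S$ are exactly the closed order-bounded sets. Their underlying fixed point theorem takes completeness as a hypothesis.
* Kamihigashi, Ma and Stachurski [KMS] characterize global stability by mixing when $S$ is compact with least element $a$ and greatest element $b$. Their condition is $\alpha(P^m_b,P^m_a)>0$ for some $m$.

## 2. New results

Let $\mathbb Q_{01}=\mathbb Q\cap[0,1]$. Call $S$ **admissible** if there is no pair of increasing maps

$$
\psi:\mathbb Q_{01}\to S,\qquad r:S\to\mathbb Q_{01},\qquad r\circ\psi=\mathrm{id}.
$$

This condition involves only the order. The maps need not be measurable.

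Given $P$, call a nonempty Borel set $C$

* **order-small** if, for some $m\ge1$ and $\varepsilon>0$, we have $\alpha(P^m_x,P^m_y)\ge\varepsilon$ for all $x,y\in C$;
* **aperiodic order-small** if, for some $m\ge1$ and $\varepsilon>0$, we have $\alpha(P^i_x,P^j_y)\ge\varepsilon$ for all $x,y\in C$ and $i,j\in\{m,m+1\}$;
* **recurrent** if the chain hits $C$ almost surely from every starting point;
* **non-null** if $\limsup_n\sup_xA_n(x,C)>0$.

For the identity order, order-small sets are the pseudo-small sets of Roberts and Rosenthal [RR].

**Theorem A.** *The following are equivalent.*

1. *$S$ is admissible.*
2. *$(\mathcal P,\gamma)$ is complete.*
3. *Every monotone kernel with a non-null order-small set has a stationary distribution.*
4. *Every monotone kernel with $\sigma(P^m)>0$ for some $m$ has a unique stationary distribution, and (3) holds.*

*If they fail, there are monotone kernels with $\sigma(P)$ arbitrarily close to $1$ and no stationary distribution.*

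**Theorem B.** *Let $P$ be monotone.*

1. *On any $S$, if $P$ has a recurrent aperiodic order-small set $C$, then $P$ is merging.*
2. *If in addition $S$ is admissible, exactly one of the following holds: $P$ is globally stable, or $\mu P^t(C)\to0$ for every $\mu\in\mathcal P$.*
3. *On an admissible $S$, the kernel $P$ is globally stable if and only if it has an aperiodic order-small set $C$ with*
$$
\inf_{x\in S}\ \limsup_{t\to\infty}P^t(x,C)>0.\tag{4}
$$

**Corollary C.** *Let $S$ be admissible and $P$ monotone. Each of the following implies global stability.*

1. *$P$ is merging, and $\limsup_t\mu P^t([a,b])>0$ for some $\mu$ and some order interval $[a,b]$.*
2. *$PV\le V-1+\beta1_C$ for a Borel $V:S\to[0,\infty)$, a constant $\beta>0$ and an aperiodic order-small set $C$.*
3. *$PV\le\rho V+\beta1_C$ for a Borel $V:S\to[1,\infty)$, constants $\rho\in(0,1)$ and $\beta>0$, and an aperiodic order-small set $C$.*

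*In case 3 there are $M<\infty$ and $\theta<1$ such that $|P^tf(x)-\pi f|\le M\theta^tV(x)$ for all $x$, all $t$ and all increasing Borel $f$ with $|f|\le V$.*

### Comparison with earlier work

Theorem A replaces (KS) by the weakest possible assumption. Admissibility is also strictly weaker than (BMC), but it fails for $C[0,1]$ (Section 8).

Theorem B(3) gives a characterization by mixing, as [KMS] does, but without compactness or extreme elements. By Theorem A, it cannot be extended to any further space: the counterexamples in Section 3 satisfy its condition with $C=S$.

Corollary C(1) strengthens the criterion of [KS26] for Markov kernels. It holds on all admissible spaces, and tightness is replaced by some mass remaining in one order interval along a subsequence. We do not treat the nonlinear operators that [KS26] also allows.

Theorem B(1) removes the moment hypothesis from the merging result of [FS, §3.2]. There, $C$ is recurrent for $Q=P^N$ and contains a point $z$ such that

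$$
Q(x,\{y:y\preceq z\})\ge\varepsilon,\qquad Q(x,\{y:y\succeq z\})\ge\varepsilon\qquad(x\in C).
$$

It is further assumed there that the return time $\tau_C$ satisfies $\sup_{x\in C}\mathbb E_xG(\tau_C)<\infty$ for a positive increasing $G$ with $\sum1/G(n)<\infty$. By monotonicity, the displayed bounds hold for $Q^2$ with $\varepsilon^2$. So $C$ is aperiodic order-small for $Q$. Hence $Q$, and by nonexpansiveness $P$, is merging without any moment bound.

All convergence below is in $\kappa$. On a general ordered space this need not imply weak convergence [FS, §3.1].

## 3. Retracts and unfilled cuts

Let $J\subset(0,1)$ be an open interval and let $\phi:\mathbb Q\cap J\to S$ be increasing. A point $z\in S$ *fills* the irrational number $t\in J$ if

$$
\phi(p)\preceq z\preceq\phi(q)\quad\text{for all rationals }p<t<q\text{ in }J.
$$

The set of filled irrationals is the projection of a Borel set. It is therefore analytic, and so Lebesgue measurable.

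**Lemma 1.** *$S$ is admissible if and only if, for every such $J$ and $\phi$, almost every $t\in J$ is filled. If $S$ is not admissible, the retraction $r$ can be chosen Borel.*

*Proof.* Suppose $r\circ\psi=\mathrm{id}$ with $r,\psi$ increasing. If $z$ filled an irrational $t$ for $\psi$, then $p\le r(z)\le q$ for all rationals $p<t<q$ in $(0,1)$. This forces $r(z)=t$, which is impossible. So no irrational is filled.

Conversely, suppose that for some $\phi$ the unfilled irrationals have positive measure. We construct a Borel retraction, which proves both remaining claims.

Choose a compact set $K\subset J$ of unfilled irrationals with Lebesgue measure $|K|>0$. Put $F(t)=|K\cap(0,t]|/|K|$. This is a continuous increasing map of $J$ onto $[0,1]$. The set $E=F(\mathbb Q\cap J)$ is countable and dense in $[0,1]$, and it contains $0$ and $1$. By Cantor's theorem it is order-isomorphic to $\mathbb Q_{01}$.

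For $e\in E$ choose a rational $q_e\in J$ with $F(q_e)=e$, and set $\psi(e)=\phi(q_e)$. Then $\psi$ is increasing. We claim:

> $(*)$ If $s\in[0,1]\setminus E$, no $z\in S$ satisfies $\psi(e)\preceq z\preceq\psi(e')$ for all $e<s<e'$ in $E$.

Write $s=F(t)$. Then $t\in K$, since otherwise $F$ would be constant near $t$ and $s$ would lie in $E$. Suppose such a $z$ exists. For a rational $p<t$ in $J$ we have $F(p)<s$, so some $e\in E$ lies in $(F(p),s)$. Then $p<q_e$, and $\phi(p)\preceq\psi(e)\preceq z$. Likewise $z\preceq\phi(q)$ for rational $q>t$ in $J$. Thus $z$ fills $t$, a contradiction.

If $e<e'$ and $\psi(e')\preceq\psi(e)$, then $z=\psi(e)$ violates $(*)$ for any $s\in(e,e')\setminus E$. Hence $\psi(e)\preceq\psi(e')$ if and only if $e\le e'$. Define

$$
\ell(x)=\sup\{e\in E:\psi(e)\preceq x\},\qquad u(x)=\inf\{e\in E:x\preceq\psi(e)\},
$$

with $\sup\emptyset=0$ and $\inf\emptyset=1$. These functions are increasing and Borel, and $\ell\le u$. By $(*)$ we cannot have $\ell(x)=u(x)\notin E$. So $[\ell(x),u(x)]$ always meets $E$.

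Fix an enumeration of $E$, and let $r(x)$ be its first member in $[\ell(x),u(x)]$. (This selection device comes from the theory of order retracts; cf. [DRS].) Then $r$ is Borel and $r(\psi(e))=e$. If $x\preceq y$ and $r(y)<r(x)$, then

$$
\ell(x)\le\ell(y)\le r(y)<r(x)\le u(x)\le u(y).
$$

Both values then lie in both intervals, so each precedes the other in the enumeration. This is impossible, so $r$ is increasing. ∎

**Lemma 2.** *If $S$ is not admissible, then for each integer $N\ge2$ there is a monotone kernel with $\sigma(P)\ge1-1/N$ and no stationary distribution. For this kernel, $S$ is aperiodic order-small.*

*Proof.* Take $\psi$ and a Borel $r$ from Lemma 1, and put

$$
Pf(x)=\frac1N\sum_{j=0}^{N-1}f\Big(\psi\Big(\frac{r(x)+j}{N}\Big)\Big).
$$

This kernel is monotone. For $f\in\mathcal I$ and any $x,y$,

$$
Pf(x)-Pf(y)\le\frac1N\sum_{j=0}^{N-1}\Big[f\big(\psi(\tfrac{j+1}N)\big)-f\big(\psi(\tfrac jN)\big)\Big]\le\frac1N.
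$$

Hence $\alpha(\mu P,\nu P)\ge1-1/N$ for all $\mu,\nu$. This gives both mixing assertions.

From any starting point, $r(X_t)$ is uniform on $N^t$ distinct rationals. A stationary $\pi$ would therefore satisfy $\pi(r^{-1}\{q\})\le N^{-t}$ for every $q\in\mathbb Q_{01}$ and every $t$. Since $\mathbb Q_{01}$ is countable, this gives $\pi(S)=0$. ∎

## 4. Completeness

The idea is to index a Cauchy sequence by the rationals and realize it as a random map that is increasing near almost every point. Filling a typical cut then produces the limit.

**Proposition 3.** *If $S$ is admissible, then $(\mathcal P,\kappa)$ is complete.*

*Proof.* Let $(\mu_j)_{j\geq1}$ be Cauchy. Passing to a subsequence, assume $\kappa(\mu_i,\mu_j)\le2^{-i}+2^{-j}$. Enumerate $D=\mathbb Q\cap(0,1)$ as $q_1,q_2,\dots$, and put

$$
\nu_{q_j}=\mu_j,\qquad w_{q_j}=2^{-j},\qquad w(J)=\sum_{q\in D\cap J}w_q .
$$

Let $\Omega=S^D$. For an open interval $J$, let $G_J\subset\Omega$ be the closed set of maps that are increasing on $D\cap J$.

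*Step 1. There is a probability measure $\Lambda$ on $\Omega$ with marginals $\nu_q$ such that*

$$
\Lambda(G_J)\ge1-2w(J)\quad\text{for every open interval }J.\tag{5}
$$

List $q_1,\dots,q_n$ in increasing order. For each consecutive pair $p<q$, use (1) to couple $\nu_p$ and $\nu_q$ so that $\omega_p\not\preceq\omega_q$ has probability at most $w_p+w_q$. Glue these couplings along their common marginals. Let the remaining coordinates be independent with the prescribed laws, and call the result $\Lambda_n$.

Each index belongs to at most two consecutive pairs. So, under $\Lambda_n$, the map $\omega$ fails to be increasing on $J\cap\{q_1,\dots,q_n\}$ with probability at most $2w(J)$.

The $\Lambda_n$ have fixed marginals on a countable product of Polish spaces, so they are tight. Let $\Lambda$ be a weak subsequential limit. For finite $D'\subset D\cap J$, failure to be increasing on $D'$ is an open event. By the portmanteau theorem it has $\Lambda$-probability at most $2w(J)$. Letting $D'\uparrow D\cap J$ gives (5).

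*Step 2. Some fixed cut is almost surely locally filled.*

Let $T=(0,1)\setminus\mathbb Q$. For $t\in T$, let $J_n(t)$ be the open dyadic interval of length $2^{-n}$ containing $t$. Since $t\notin D$, we have $w(J_n(t))\to0$. By (5), every $t$-section of the Borel set

$$
U=\bigcup_{J\text{ dyadic}}G_J\times(J\cap T)
$$

has $\Lambda$-measure one.

Let $\Gamma\subset\Omega\times T\times S$ consist of the triples $(\omega,t,z)$ such that, for some $n$,

$$
\omega_p\preceq z\preceq\omega_q\quad\text{for all }p<t<q\text{ in }D\cap J_n(t).
$$

This set is Borel. Its projection $\Pi\subset\Omega\times T$ is therefore analytic, and so universally measurable.

Fix $\omega$, and apply Lemma 1 on each dyadic interval on which $\omega$ is increasing. This shows that the $\omega$-section of $U\setminus\Pi$ is Lebesgue null. By Fubini's theorem, $\Pi$ has full $\Lambda\otimes\mathrm{Leb}$ measure. We may therefore fix $t\in T$ whose section $\Pi_t$ has $\Lambda$-measure one.

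*Step 3. The limit.*

The Jankov–von Neumann theorem [Ke, Theorem 18.1] says that an analytic subset of a product of Polish spaces has a universally measurable selection over its projection. So there is a universally measurable $Z:\Pi_t\to S$ with $(\omega,t,Z(\omega))\in\Gamma$. Let $\mu$ be the law of $Z$ under $\Lambda$.

Fix $J=J_n(t)$ and $p<t<q$ in $D\cap J$. Let $\omega\in G_J\cap\Pi_t$. For rationals $p'\in(p,t)$ and $q'\in(t,q)$ close enough to $t$,

$$
\omega_p\preceq\omega_{p'}\preceq Z(\omega)\preceq\omega_{q'}\preceq\omega_q .
$$

By (1) and (5), $g(\nu_p,\mu)\le2w(J)$ and $g(\mu,\nu_q)\le2w(J)$. Both $\nu_p$ and $\nu_q$ lie within $\kappa$-distance $2^{-i}+w(J)$ of $\mu_i$. The triangle inequality for $g$ gives

$$
\kappa(\mu_i,\mu)\le2^{-i}+3w(J_n(t)).
$$

Letting $n\to\infty$ yields $\kappa(\mu_i,\mu)\le2^{-i}$. ∎

## 5. Two martingale estimates

From now on $P$ is monotone. For a Borel set $C$, write

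$$
N_L=\#\{0\le t<L:X_t\in C\},\qquad e_{k,L}(x)=\Pr\nolimits_x(N_L<k).
$$

The estimates below follow a single copy of the chain, so simultaneous visits of two copies to $C$ are never needed. They are quantitative, ordered versions of the classical martingale approach to Orey's theorem [JO].

**Lemma 4.** *If $\alpha(\mu,\nu)\ge\varepsilon>0$ and $h\in\mathcal I$, then*

$$
\mu h-\nu h\le\varepsilon^{-1/2}\Big(\sqrt{\operatorname{Var}_\mu h}+\sqrt{\operatorname{Var}_\nu h}\Big).
$$

*Proof.* We may assume the left side is positive. Take an optimal coupling in (1). The event $\{X\preceq Y\}$ has probability at least $\varepsilon$, and on it

$$
\mu h-\nu h\le(\mu h-h(X))+(h(Y)-\nu h).
$$

Take $L^2$ norms over this event. ∎

**Lemma 5.** *Let $u_0,\dots,u_L:S\to[-1,1]$ be Borel, with $|Pu_{t+1}-u_t|\le\eta$ for $t<L$. Then, for all $k\geq1$ and $x\in S$,*

$$
|u_0(x)|\le L\eta+e_{k,L}(x)+\Big(\frac1k\sum_{t<L}P^t(1_Cu_t^2)(x)\Big)^{1/2}.
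$$

*Proof.* Put $M_t=u_t(X_t)$. Let $T_1,T_2,\dots$ be the successive visit times to $C$, counting from time $0$. Optional stopping in the Doob decomposition of $M$ gives, for $j\le k$,

$$
|u_0(x)|\le L\eta+\mathbb E_x|M_{T_j\wedge L}|\le L\eta+e_{k,L}(x)+\mathbb E_x\big[|M_{T_j}|;\,T_j<L\big].
$$

Average over $j\le k$ and apply the Cauchy–Schwarz inequality. ∎

A *mean* is a positive linear functional $\lambda$ on the bounded Borel functions with $\lambda(1)=1$. Every probability measure is a mean.

**Proposition 6.** *Let $C$ be order-small with constants $m,\varepsilon$. For all means $\lambda,\lambda'$, all $f\in\mathcal I$ and all $k,L,n\ge1$,*

$$
|\lambda(A_nf)-\lambda'(A_nf)|\le\lambda(e_{k,L})+\lambda'(e_{k,L})+2\Delta_{k,L,n},\tag{6}
$$

*where*

$$
\Delta_{k,L,n}=\frac{L+m}{n}+\sqrt{\frac{m(1+2L/n)}{\varepsilon k}} .
$$

*Proof.* Put $h=A_nf$, $u=P^mh$ and $v=P^m(h^2)-u^2\ge0$. Then $h\in\mathcal I$, $|Pu-u|\le1/n$ and $|u-h|\le m/n$.

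Lemma 4 gives $\sup_C(u-\sqrt{v/\varepsilon})\le\inf_C(u+\sqrt{v/\varepsilon})$. Let $c$ be the larger of $0$ and this supremum. Then $c\in[0,1]$, and $(u-c)^2\le v/\varepsilon$ on $C$.

Also $v\le P^m(h^2)-h^2+2m/n$. Telescoping gives

$$
\sum_{t<L}P^tv\le m+2mL/n.
$$

Apply Lemma 5 with $u_t=u-c$ and $\eta=1/n$, and use $|u-h|\le m/n$. We obtain $|h-c|\le e_{k,L}+\Delta_{k,L,n}$ everywhere on $S$. Now apply $\lambda$ and $\lambda'$. ∎

**Proposition 7.** *Let $C$ be aperiodic order-small with constants $m,\varepsilon$. For $\mu\in\mathcal P$, $k,L\geq1$ and $n\ge L+m$,*

$$
\kappa(\mu P^n,\mu P^{n+1})\le\mu(e_{k,L})+\sqrt{\frac{2(2m+1)}{\varepsilon k}}.\tag{7}
$$

*Proof.* Fix $f\in\mathcal I$. Put $h_t=P^{n-t}f$ for $-1\le t\le n$, and $u_t=h_t-h_{t-1}$. Then $Pu_{t+1}=u_t$.

For $t<L$ we have $h_t=P^mh_{t+m}$ and $h_{t-1}=P^{m+1}h_{t+m}$. Apply Lemma 4, in both orders, to $P^m_y$ and $P^{m+1}_y$ for $y\in C$. This gives, on all of $S$,

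$$
1_Cu_t^2\le\frac2\varepsilon\Big(P^m(h_{t+m}^2)-h_t^2+P^{m+1}(h_{t+m}^2)-h_{t-1}^2\Big),
$$

because the bracket is a sum of two variances and so is nonnegative off $C$.

Fix $x$, and set $a_t=P^t(h_t^2)(x)$ and $b_t=P^t(h_{t-1}^2)(x)$. These numbers lie in $[0,1]$, so

$$
\sum_{t<L}P^t(1_Cu_t^2)(x)\le\frac2\varepsilon\sum_{t<L}(a_{t+m}-a_t+b_{t+m+1}-b_t)\le\frac{2(2m+1)}\varepsilon .
$$

Apply Lemma 5 with $\eta=0$. Since $u_0=P^nf-P^{n+1}f$, integrating against $\mu$ gives (7). ∎

**Corollary 8.** *Let $C$ be aperiodic order-small. Let $\mathcal M\subset\mathcal P$ satisfy $\lim_{L\to\infty}\sup_{\mu\in\mathcal M}\mu(e_{k,L})=0$ for every $k$. Then*

$$
\sup_{\mu,\nu\in\mathcal M}\kappa(\mu P^t,\nu P^t)\to0.
$$

*Proof.* In (6) and (7), let $n\to\infty$, then $L\to\infty$, then $k\to\infty$. This shows that

$$
s_n:=\sup_{\mu,\nu\in\mathcal M}\kappa(\mu A_n,\nu A_n)\to0,\qquad d_t:=\sup_{\mu\in\mathcal M}\kappa(\mu P^t,\mu P^{t+1})\to0 .
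$$

By nonexpansiveness, $\kappa(\mu P^t,\mu P^tA_n)\le nd_t$ for $\mu\in\mathcal M$. Since $P^t$ and $A_n$ commute, $\kappa(\mu P^t,\nu P^t)\le2nd_t+s_n$. Let $t\to\infty$ and then $n\to\infty$. ∎

## 6. Existence, and the proof of Theorem A

**Proposition 9.** *If $(\mathcal P,\kappa)$ is complete and $P$ has a non-null order-small set $C$, then $P$ has a stationary distribution.*

*Proof.* *Step 1. There is a $P$-invariant mean $\lambda$ with $\inf_L\lambda(e_{k,L})=0$ for every $k$.*

This step is a finitely additive form of the classical last-exit decomposition. Choose $c>0$, points $x_j$ and integers $n_j\to\infty$ with $A_{n_j}(x_j,C)\ge c$. Let $\lambda_0(f)$ be the limit of $A_{n_j}f(x_j)$ along a fixed free ultrafilter. Then $\lambda_0$ is a mean, $\lambda_0(Pf)=\lambda_0(f)$, and $\lambda_0(1_C)\ge c$.

Put $Rf=1_{C^c}Pf$. For $f\ge0$ we have $\lambda_0(Rf)\le\lambda_0(f)$, so $\lambda_0(R^nf)$ decreases in $n$. Hence $\lambda_1(f)=\lim_n\lambda_0(R^nf)$ defines a positive linear functional with

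$$
\lambda_1\le\lambda_0,\qquad\lambda_1(Rf)=\lambda_1(f),\qquad\lambda_1(1)\le1-c.
$$

For $0\le f\le1$ we have $\lambda_1(Pf)\ge\lambda_1(Rf)=\lambda_1(f)$. The same inequality for $1-f$ forces equality. Therefore

$$
\lambda=\frac{\lambda_0-\lambda_1}{1-\lambda_1(1)}
$$

is a $P$-invariant mean. Since $e_{1,n}=R^n1$,

$$
\lambda(e_{1,n})=\frac{\lambda_0(R^n1)-\lambda_1(1)}{1-\lambda_1(1)}\to0 .
$$

If $N_{kn}<k$, then one of $k$ consecutive blocks of length $n$ contains no visit to $C$. So $e_{k,kn}\le\sum_{i<k}P^{in}e_{1,n}$. By invariance, $\lambda(e_{k,kn})\le k\lambda(e_{1,n})\to0$.

*Step 2. On $\mathcal I$, the mean $\lambda$ is a uniform limit of probability measures.*

Given $\delta>0$, choose successively

* $k$ with $\sqrt{m/(\varepsilon k)}<\delta$;
* $L$ with $\lambda(e_{k,L})<\delta$;
* $x$ with $e_{k,L}(x)<\delta$, which exists because $\lambda$ is a mean;
* $n$ with $\Delta_{k,L,n}<\delta$.

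By (6) and invariance, the probability measure $\pi_\delta=A_n(x,\cdot)$ satisfies

$$
\sup_{f\in\mathcal I}|\pi_\delta f-\lambda(f)|\le4\delta .
$$

Thus $(\pi_{1/j})_j$ is $\kappa$-Cauchy, and its limit $\pi\in\mathcal P$ agrees with $\lambda$ on $\mathcal I$. For $f\in\mathcal I$ we have $Pf\in\mathcal I$, so

$$
\pi Pf=\lambda(Pf)=\lambda(f)=\pi f.
$$

Hence $\kappa(\pi P,\pi)=0$. ∎

**Proof of Theorem A.** Proposition 3 gives 1⇒2, and Proposition 9 gives 2⇒3.

For 3⇒4, suppose $\sigma(P^m)>0$. Then $S$ itself is order-small and non-null, so a stationary $\pi$ exists. For $f\in\mathcal I$, the increasing function $P^mf$ has oscillation at most $1-\sigma(P^m)$. Therefore

$$
g(\mu P^m,\nu P^m)\le(1-\sigma(P^m))\,g(\mu,\nu),
$$

which is the contraction estimate of [KS19]. With nonexpansiveness, it gives (3) and uniqueness.

Lemma 2 gives 4⇒1 and the final assertion. ∎

## 7. Proofs of Theorem B and Corollary C

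**Theorem B(1).** By the Markov property, a recurrent set is visited infinitely often almost surely. So $e_{k,L}\downarrow0$ pointwise as $L\to\infty$. By dominated convergence, Corollary 8 applies to $\mathcal M=\{\mu,\nu\}$.

**Theorem B(2).** A stationary $\pi$ has $\pi(C)>0$, since otherwise the stationary chain would never visit $C$. So the two alternatives exclude each other.

Suppose that $\nu_j=\mu P^{t_j}$ satisfies $\nu_j(C)>c>0$ along some sequence $t_j\to\infty$. Choose compact sets $K_j\subset C$ with $\nu_j(K_j)>c$, and put $C'=\bigcup_j[K_j]$.

If $x,y\in C'$, there are $a,b\in C$ with $x\preceq b$ and $a\preceq y$. Then $g(P^m_x,P^m_y)\le g(P^m_b,P^m_a)\le1-\varepsilon$. So the Borel set $C'$ is order-small.

By part 1, $d_j=\kappa(\nu_j,\nu_jP)\to0$. Choose $n_j\to\infty$ with $n_jd_j\to0$. Since $\kappa(\nu_jA_{n_j},\nu_j)\le n_jd_j$, inequality (2) gives

$$
\sup_xA_{n_j}(x,C')\ge\nu_jA_{n_j}([K_j])\ge c-2n_jd_j .
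$$

Thus $C'$ is non-null. Theorem A gives a stationary distribution, and part 1 then gives global stability.

**Theorem B(3).** Suppose (4) holds, and let $c>0$ be the infimum there. Let $p(x)$ be the probability of never visiting $C$ from $x$. Then $p\le1-c$. By the Markov property at time $n$,

$$
p(x)\le(1-c)\,e_{1,n}(x)\to(1-c)\,p(x).
$$

So $p=0$ and $C$ is recurrent. Part 2 now gives global stability.

Conversely, let $P$ be globally stable with stationary distribution $\pi$, and put

$$
C_m=\{x:\kappa(P^m_x,\pi)\le1/4\}.
$$

The function $g$ is weakly lower semicontinuous, by the coupling formula in (1), Prohorov's theorem and closedness of the order. Hence the sets $C_m$ are Borel. They increase to $S$.

Choose $m\geq1$ and a compact $K\subset C_m$ with $\pi(K)>0$, and let $C=[K]$. Monotonicity gives $C\subset C_m\subset C_{m+1}$. Therefore $C$ is aperiodic order-small with $\varepsilon=1/2$. By (2), $P^t(x,C)\to\pi(C)>0$ for every $x$. ∎

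**Corollary C(1).** Let $C=[a,b]$. For $x,y\in C$ and $i,j\in\{m,m+1\}$,

$$
g(P^i_x,P^j_y)\le g(P^i_b,P^j_a).
$$

The right side tends to $0$ as $m\to\infty$, by merging applied to $\delta_a,\delta_b,P_a,P_b$. So $C$ is aperiodic order-small. Merging and (2), with $K=\{a,b\}$, give $\limsup_tP^t(x,C)=\limsup_t\mu P^t(C)>0$ for every $x$. Thus (4) holds.

**Corollary C(2).** Iterating the drift inequality gives $n\le V(x)+\beta nA_n(x,C)$. Hence $\limsup_tP^t(x,C)\ge1/\beta$ for every $x$, and (4) holds.

**Corollary C(3).** The function $V/(1-\rho)$ satisfies case 2, so $P$ is globally stable. Put $H=\beta/(1-\rho)$. Then $P^tV\le\rho^tV+H$. For each $N$, stationarity gives $\pi(V\wedge N)\le\pi((\rho^tV+H)\wedge N)$. Letting $t\to\infty$ and then $N\to\infty$ yields $\pi V\le H$.

Let $B=1+\beta/\rho$. Since $PV\le\rho B^{1_C}V$, the process $\rho^{-t}B^{-N_t}V(X_t)$ is a supermartingale. Markov's inequality gives $e_{k,L}\le\rho^LB^kV$. So Corollary 8 applies to the point masses on $W=\{V\le24H\}$. Choose $n$ with $\rho^n\le1/4$ and $g(P^n_x,P^n_y)\le1/4$ for all $x,y\in W$.

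We now adapt the argument of Hairer and Mattingly [HM]. Put $\varpi(x,y)=8H+V(x)+V(y)$. Let $f$ be increasing and Borel, with $f(x)-f(y)\le\varpi(x,y)$ for all $x,y$. An optimal coupling in (1) gives

$$
P^nf(x)-P^nf(y)\le8H\,g(P^n_x,P^n_y)+2H+\tfrac14\big(V(x)+V(y)\big)\le\tfrac12\varpi(x,y).
$$

The last step uses $g\le1/4$ if $x,y\in W$, and $V(x)+V(y)>24H$ otherwise.

If $f$ is increasing and $|f|\le V$, then $|P^sf|\le V+H$, so this estimate applies to every $P^sf$. Iterating it and integrating in $y$ against $\pi$ gives

$$
|P^tf(x)-\pi f|\le2^{-\lfloor t/n\rfloor}\big(9H+V(x)\big).\qquad∎
$$

## 8. Which spaces are admissible?

**Proposition 10.**

1. *If every decreasing sequence of nonempty order intervals has nonempty intersection, then $S$ is admissible. This holds under (KS) and under (BMC).*
2. *Let $K$ be a nonempty compact metric space. Then $C(K)$, with the pointwise order, is admissible if and only if $K$ is countable.*

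*Proof.* 1. Given $\phi$ and an irrational $t$, take rationals $p_n\uparrow t$ and $q_n\downarrow t$. Any point of $\bigcap_n[\phi(p_n),\phi(q_n)]$ fills $t$, so Lemma 1 applies. Under (KS), order intervals are compact. Under (BMC), the lower endpoints of nested intervals converge to a point of the intersection.

2. Let $K$ be countable and let $\phi:\mathbb Q\cap J\to C(K)$ be increasing. Put

$$
z_t^-=\sup_{p<t}\phi(p),\qquad z_t^+=\inf_{q>t}\phi(q),
$$

pointwise. A monotone real function has countably many jumps. So for each $y\in K$ we have $z_t^-(y)=z_t^+(y)$ for all but countably many $t$. Since $K$ is countable, $z_t^-=z_t^+$ for all but countably many $t$. The common function is both lower and upper semicontinuous, so it lies in $C(K)$ and fills $t$.

Now let $K$ be uncountable. It contains a Cantor set, so by Tietze's theorem there is a continuous surjection $F:K\to[0,1]$. Take weights $w_q>0$, for $q\in\mathbb Q\cap(0,1)$, with sum $1$. For $t\in(0,1)$ put $s_t=\sum_{q<t}w_q$.

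Choose a continuous $\chi_q:[0,1]\to[0,1]$ equal to $1$ on $[0,s_q]$ and to $0$ on $[s_q+w_q,1]$. Then $\phi(q)=\chi_q\circ F$ is increasing in $q$. A function filling the irrational $t$ must equal $1$ on $\{F<s_t\}$ and $0$ on $\{F>s_t\}$.

Since $s_t$ is strictly increasing and $F$ is onto, functions filling distinct irrationals are at distance at least $1$. As $C(K)$ is separable, only countably many irrationals are filled. By Lemma 1, $C(K)$ is not admissible. ∎

Thus the conclusions of [KS19] hold on $L^p[0,1]$ for $1\le p<\infty$, where (KS) fails. They hold on the space $C(\mathbb N\cup\{\infty\})$ of convergent sequences, where (BMC) also fails. On $C[0,1]$, both completeness and the stability theorem are false.
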